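# Correlation-Induced Growth of the Localization Length in a Ladder Model of DNA: Critical Divergence and Exact Laws for the Eigenstate Widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-chain model of DNA whose interchain hopping is generated by the modified Bernoulli map with parameter $B$. Yamada found numerically that the correlation enhances the localization length around the band center. We determine this enhancement rigorously, at any disorder strength, for the energies at which both kinds of base pair conduct. The inverse Lyapunov exponent diverges as $(2-B)^{-1}$ at $B=2$. The eigenstates themselves grow much earlier. In a ladder of $N$ base pairs their mean width is bounded for $B<3/2$ and logarithmic at $B=3/2$. For $3/2<B<2$ it grows as $N^\alpha$, where $f^{-\alpha}$ is the power spectrum of the sequence. It is asymptotic to $N/\log N$ at $B=2$ and to $N(B-2)/(B-1)$ for $B>2$. We also obtain the distribution of the large widths in each regime.

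## 1. Introduction

In one dimension, independent disorder of any strength localizes the eigenstates exponentially [1,2]. Long-range correlations can weaken this effect considerably [3,4]. The base sequences of genes are a natural example, with power spectra $S(f)\sim f^{-\alpha}$, $0.2<\alpha<0.8$ (see [5]).

Yamada [5] combined Iguchi's ladder model of DNA [6] with a binary sequence generated by the modified Bernoulli map [7]. He computed the Lyapunov exponents for $B=1.0$, $1.5$ and $1.8$. The inverse of the smallest nonnegative exponent increased with the correlation for $|E|<1$.

Later work on these models is also numerical [8,9]. For a single chain, [9] found that the exponent decreases roughly linearly as $B$ approaches 2, and reported positive values beyond it. For chains with Lévy-spaced impurities, Zakeri, Lepri and Wiersma [10] gave a perturbative low-frequency law. They also noticed, in a diagonalized sample, that some modes fill the long gaps between impurities. Conductance with such spacings was studied in [11]. The localization theorems for random words [12,13] assume bounded word lengths, which excludes the effect studied here.

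We prove two results. Theorem 1 establishes the enhancement for $B$ near 2 and gives its critical behavior. Theorem 2, the main result, gives the asymptotic distribution and the mean of the eigenstate widths, including the constants. It shows that the mean width diverges with the system size throughout the range of $\alpha$ relevant to DNA, although the Lyapunov exponent is positive there. We know of no earlier derivation of these laws.

Section 2 describes the model and cuts the sequence into independent words. Section 3 treats the density of states and the Lyapunov exponent. Section 4 contains the laws for the eigenstates, and Section 5 is a summary.

## 2. Model

### 2.1 Two-chain model

Both backbones have alternating hoppings $a,b>0$ and zero on-site energy. A *cell* is one base pair with its sugar and phosphate sites, and lengths are measured in cells. The sugars of cell $n$ are coupled by $V_n$, which takes one of two distinct values $W_1=W_{AT}$ and $W_2=W_{GC}$. We call the index $s=1,2$ the *letter* of the cell.

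The ladder splits into sectors that are symmetric and antisymmetric under exchange of the strands. In the symmetric sector the sugar amplitudes $u_n$ and phosphate amplitudes $v_n$ obey
$$
Eu_n=av_n+bv_{n-1}+V_nu_n,\qquad Ev_n=au_n+bu_{n+1}. \tag{1}
$$
The other sector is its image under $E\to-E$, so we state everything for (1).

For $\Phi_n=(u_n,v_{n-1})^t$, a cell with letter $s$ gives $\Phi_{n+1}=T_s\Phi_n$, where
$$
T_s=\begin{pmatrix}E/b&-a/b\\1&0\end{pmatrix}\begin{pmatrix}(E-W_s)/a&-b/a\\1&0\end{pmatrix},\qquad
\operatorname{tr}T_s=\frac{E(E-W_s)-a^2-b^2}{ab},
$$
and $\det T_s=1$. The localization length is defined by
$$
\xi_B(E)^{-1}=\lim_{N\to\infty}N^{-1}\log\|T_{s_N}\cdots T_{s_1}\|.
$$
The two nonnegative exponents of the ladder are $1/\xi_B(\pm E)$.

We fix a compact interval $J$ of positive length inside the common band
$$
\mathcal W=\{E:\ (a-b)^2<E(E-W_s)<(a+b)^2\ \text{ for } s=1,2\}.
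$$
On $J$ we have $\operatorname{tr}T_s=2\cos k_s$, with $k_s$ bounded away from $0$ and $\pi$. Hence
$$
\sup_{E\in J}\ \sup_{l\in\mathbb Z}\|T_s^{\,l}\|<\infty. \tag{2}
$$

The parameters of [5] are $W_1=2$, $W_2=1$ and $a=1$. For them, $\mathcal W$ and its mirror image cover $0<|E|<1$ when $b=1$, and $0.21<|E|<0.80$ when $b=1/2$. In these windows the other sector has $\operatorname{tr}T_s<-2$ for both letters. Since $u_{n+1}+u_{n-1}=(\operatorname{tr}T_{s_n})u_n$, its exponent has a positive lower bound independent of $B$.

A ladder of $N$ cells has $v_0=u_{N+1}=0$, that is, $\Phi_1\parallel e_1$ and $\Phi_{N+1}\parallel e_2$. A normalized real eigenstate $\psi$ defines a probability distribution $p^\psi_n=u_n^2+v_n^2$, and $\sum_\psi p_n^\psi=2$ for each $n$. We define its *width* by
$$
\ell(\psi)=\sqrt{12\operatorname{Var}p^\psi}.
$$
A state spread evenly over $l\gg1$ cells has width asymptotic to $l$.

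### 2.2 Three-chain model

In the three-chain equations of [5], the two backbones are identical and couple equally to the middle chain. With zero on-site energies, the difference of the backbone amplitudes therefore solves the equation of the clean chain with hoppings $a,b$. The smallest exponent then vanishes for $|a-b|\le|E|\le a+b$, whatever the base sequence is. For this reason we concentrate on the ladder.

### 2.3 The correlated sequence

Let $X_1$ be uniform on $[0,1]$, and iterate once per cell:
$$
X_{n+1}=\begin{cases}X_n+2^{B-1}X_n^B,&X_n<1/2,\\ X_n-2^{B-1}(1-X_n)^B,&X_n\ge1/2.\end{cases}
$$
Cell $n$ has letter 1 in the first case and letter 2 in the second. For $B=1$ the letters are independent. For $B>1$ put
$$
\beta=\frac1{B-1},\qquad \alpha=2-\beta=\frac{2B-3}{B-1}.
$$
For $3/2<B<2$, this $\alpha$ is the exponent of the power spectrum [5,7].

A *run* $R$ is a maximal interval of equal letters, with length $|R|$ and letter $s(R)$. We condition on the first letter, on which no result depends. The constants $c,C>0$ may change from line to line.

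The run lengths are not independent, but they can be grouped into independent blocks. The construction follows the regeneration idea of Lalley [14] and the splitting of densities in [15].

**Lemma 1.** Fix $B_*>2$. There is $\varepsilon>0$ such that, for $1\le B\le B_*$, the sequence has the law of a concatenation of i.i.d. words $\omega_1,\omega_2,\dots$ with the following properties.

(a) A word consists of a geometrically distributed number of pairs of runs, with mean $1/\varepsilon$. Every pair of run lengths forms a word with positive probability. The probability of each word is continuous in $B$.

(b) There is a random integer $L$ such that, for either letter $s$ and every $\varphi\ge0$,
$$
\mathbb E\sum_{R\subset\omega_1,\ s(R)=s}\varphi(|R|)=\varepsilon^{-1}\mathbb E\varphi(L).
$$

(c) Given the numbers of runs in all words and the lengths of the earlier runs, the law of each run length lies between $C^{-1}$ and $C$ times the law of $L$.

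(d) For $B>1$, $\mathbb P(L>n)\sim c_Bn^{-\beta}$, where $c_B>0$ is continuous in $B$. The mean $\mu_B=\mathbb EL$ satisfies $(2-B)\mu_B\to c_2$ as $B\uparrow2$.

*Proof.* Use the coordinate $y=2\min(X,1-X)$. Within a run it evolves by $f(y)=y+y^B$. The run ends when $f(y)$ reaches 1, and the next run starts at $2-f(y)$.

Let $h=f^{-1}$ and $y_n=h^n(1)$. Up to null sets, a run starting at $y$ is longer than $n$ exactly when $y<y_n$. The map from one starting point to the next has the inverse branches $g_n(y)=h^n(2-y)$, $n\ge1$.

Since $y_1=1-y_1^B\le B(1-y_1)=By_1^B$, we have $f'(y_1)\ge2$ and $(1-y_1)^{-1}\le B+1$. In particular $|g_n'|\le1/2$. By concavity, $(h^i)'\le(y_i-y_{i+1})/(1-y_1)$ on $[1,2]$. Thus
$$
\big|(\log|g_n'|)'\big|\le(B+1)\sum_{i\ge1}(y_i-y_{i+1})\max_{[y_i,y_{i-1}]}f''\le D:=(B_*+1)B_*^2 .
$$
For $B\le2$ the sum is at most $\int_0^1f''\le B$, because $f''$ is nonincreasing. For $B>2$ we used $f''\le B^2$.

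Let $\mathcal C_K$ be the convex set of probability densities on $[0,1]$ whose logarithm is $K$-Lipschitz. Suppose a run starts with density $q\in\mathcal C_{4D}$ and has length $n$. The next run starts with a density proportional to $(q\circ g_n)|g_n'|$, which lies in $\mathcal C_{3D}$. With $\varepsilon=e^{-3D}/4$, every $q\in\mathcal C_{3D}$ satisfies $q\ge4\varepsilon$, so
$$
q=\varepsilon\cdot1+(1-\varepsilon)\tilde q,\qquad \tilde q\in\mathcal C_{4D}. \tag{3}
$$

Generate the runs successively, starting from $q=1$. After each pair, toss an independent coin with success probability $\varepsilon$. On success, end the word and replace $q$ by 1. Otherwise replace $q$ by $\tilde q$. The law of the future is linear in $q$, so by (3) the sequence keeps its law. The words are i.i.d., and (a) holds.

Let $P$ be the transfer operator of the run-to-run map. Applying (3) at every step gives
$$
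\|P^mq-P^mq'\|_\infty\le e^{4D}(1-\varepsilon)^m\qquad(q,q'\in\mathcal C_{4D}).
$$
Hence $P^m1$ converges, uniformly in $y$ and $B$, to a density $\rho_B\in\mathcal C_{3D}$. The series defining $P$ converges uniformly in $B$, so $\rho_B$ is continuous in $B$.

Define $L$ by $\mathbb P(L>n)=\int_0^{y_n}\rho_B$. Then (b) is the renewal–reward theorem for the odd runs and for the even runs. Property (c) holds because all densities in $\mathcal C_{4D}$ are comparable.

Finally, $z_n=y_n^{1-B}$ satisfies $z_{n-1}=z_n(1+1/z_n)^{1-B}$. Therefore $z_n=(B-1)n+O(\log n)$, locally uniformly in $B>1$. This gives the tail in (d) with $c_B=\rho_B(0)\beta^\beta$. Summing over $n$ gives $\mu_B=c_B/(\beta-1)+O(1)$ as $B\uparrow2$. ∎

By (a) and (c), the length of a word has finite moments of all orders below $\beta$. For a block of words containing $K$ runs, (c) also gives
$$
\mathbb E\Big[\sum_{R\ne R'}\varphi_1(|R|)\varphi_2(|R'|)\,\Big|\,K\Big]\le CK^2\,\mathbb E\varphi_1(L)\,\mathbb E\varphi_2(L)\qquad(\varphi_1,\varphi_2\ge0). \tag{4}
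$$
For $B=1$ the variable $L$ is geometric, and the upper bounds below hold with any $\beta>2$.

We extend the i.i.d. words to $j\le0$. We write $x_j$ for the first cell of $\omega_j$, with $x_1=1$.

## 3. Density of States and Lyapunov Exponents

We begin with a homogeneous stretch. The periodic chain with letter $s$ has $n_s=|k_s(J)|/\pi$ states per cell in $J$. Put $\bar n=(n_1+n_2)/2$.

**Lemma 2.** Let $I\subset[1,N]$ be an interval carrying only the letter $s$. As $|I|\to\infty$, uniformly in $N$ and in the rest of the sequence,
$$
\sum_{E_\psi\in J}p^\psi(I)=(n_s+o(1))|I|. \tag{5}
$$
Moreover, if $E_\psi\in J$ and $I'\subset I$ is an interval, then
$$
p^\psi(I')=p^\psi(I)\big(|I'|/|I|+O(1/|I|)\big). \tag{6}
$$

*Proof.* The diagonal elements of a polynomial in the Hamiltonian agree with those of the periodic chain on $I$, except within a bounded distance of its ends. Polynomial approximation gives (5), since the periodic density of states has no atoms.

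On $I$, the weight $p_n$ is a fixed nonnegative quadratic form evaluated along an orbit of $T_s$. It is therefore proportional to $1+\chi\cos(2k_sn+\phi)$ with $|\chi|\le1$. The partial sums of the cosine are bounded by $1/\sin k_s$, which gives (6). ∎

Let $M_j$ be the transfer matrix of $\omega_j$. By (2), a product over an interval meeting $K$ runs has norm at most $C^K$. Thus $\log\|M_j\|$ has an exponential moment, even when the mean word length is infinite.

We use Furstenberg's theorem in the following form [16, Part A, Chs. II–III]. Let $M_j\in SL(2,\mathbb R)$ be i.i.d., with $\mathbb E\log\|M_1\|<\infty$. Suppose that their support generates an unbounded group with no finite invariant set of directions. Then the exponent $\Lambda$ is positive, and $n^{-1}\mathbb E\log\|M_n\cdots M_1z\|\to\Lambda$ uniformly in unit vectors $z$.

**Lemma 3.** The exponent per word $\Lambda$ is positive and continuous on $[1,B_*]\times J$. There is $c_0>0$ such that, for all $E\in J$ and all unit vectors $z$,
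$$
\mathbb P\big(\|M_n\cdots M_1z\|\le e^{c_0n}\big)\le Ce^{-c_0n}. \tag{7}
$$
The same bound holds with each $M_j$ replaced by $M_j^{-1}$.

*Proof.* By Lemma 1(a), the group contains $T_1$ and $T_2$. It therefore contains
$$
T_1^{-1}T_2=\begin{pmatrix}1&0\\(W_2-W_1)/b&1\end{pmatrix}.
$$
The powers of this matrix are unbounded, and its only finite orbit of directions is $\{e_2\}$. The elliptic matrix $T_1$ fixes no direction. Hence Furstenberg's theorem applies.

The functions $a_n=\min_z\mathbb E\log\|M_n\cdots M_1z\|$ are continuous in $(B,E)$ and superadditive in $n$. Therefore
$$
\Lambda=\sup_n\frac{a_n}{n}=\inf_n\frac1n\,\mathbb E\log\|M_n\cdots M_1\|.
$$
So $\Lambda$ is both lower and upper semicontinuous.

Compactness and superadditivity give one $n_0$ with $a_{n_0}\ge1$ everywhere. By the exponential moment, for small $\sigma>0$,
$$
\mathbb E\|M_{n_0}\cdots M_1z\|^{-\sigma}\le1-\sigma+C\sigma^2\le e^{-\sigma/2}.
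$$
Iteration and Markov's inequality give (7). The inverses generate the same group, so the argument covers them too. ∎

Let $\lambda_B(E)=\varepsilon\Lambda/2$ be the exponent per run. It does not depend on the first letter. Indeed, deleting the first run exchanges the two cases and changes the law of the run lengths only by a bounded density.

**Theorem 1.** For $E\in\mathcal W$, the length $\xi_B(E)=\mu_B/\lambda_B(E)$ is finite for $1\le B<2$ and infinite for $B\ge2$. Uniformly on $J$,
$$
\lim_{B\uparrow2}\,(2-B)\,\xi_B(E)=\frac{\rho_2(0)}{\lambda_2(E)}\in(0,\infty).
$$

*Proof.* The mean word length is $2\mu_B/\varepsilon$. By the law of large numbers, the number of words per cell tends to $\varepsilon/(2\mu_B)$, which is zero when $B\ge2$. By (2), the last incomplete word does not affect the growth rate. The remaining claims follow from Lemmas 1(d) and 3. ∎

## 4. Correlation Effects on the Eigenstates

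### 4.1 Laws for the width

Let $\mathcal N(x)$ be the number of eigenstates of the ladder of $N$ cells with energy in $J$ and width greater than $x$. Define
$$
F_N(x)=\frac{\mathbb E\,\mathcal N(x)}{\bar nN},\qquad \bar\ell_N=\frac1{\bar nN}\sum_{E_\psi\in J}\ell(\psi).
$$
For $B\ge2$ almost all cells lie in long runs, so by (5) the expected number of levels in $J$ is asymptotic to $\bar nN$. For $B<2$ the two numbers agree up to a bounded factor. For $1<B<2$ put $A=c_B/\mu_B$.

**Theorem 2.** As $N\to\infty$, the following hold.

(i) *Distribution.* For fixed $0<t<1$,
$$
\begin{aligned}
F_N(x)&\sim\frac{A}{2-B}\,x^{-(2-B)/(B-1)} &&(1<B<2,\ \ 1\ll x\ll N),\\
F_N(N^t)&\to1-t &&(B=2),\\
F_N(tN)&\to\frac{\sin\pi\beta}{\pi}\int_t^1y^{-\beta}(1-y)^{\beta-1}dy &&(B>2).
\end{aligned}
$$

(ii) *Mean.* For $1\le B<3/2$, $\mathbb E\bar\ell_N$ is bounded. For larger $B$,
$$
\mathbb E\bar\ell_N\sim\begin{cases}
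2A\log N,&B=3/2,\\[2pt]
\dfrac{2A}{\alpha(1+\alpha)}\,N^\alpha,&3/2<B<2,\\[8pt]
N/\log N,&B=2,\\[2pt]
\dfrac{B-2}{B-1}\,N,&B>2.
\end{cases}
$$

(iii) *A single sample.* For $3/2<B<2$, $\bar\ell_N/N^{2B-3}$ converges in law to a positive stable variable $S$ with
$$
\mathbb Ee^{-\sigma S}=\exp\Big[-\frac A2\,\Gamma(1-\beta/2)\sum_{s=1,2}(n_s\sigma/\bar n)^{\beta/2}\Big].
$$

The proof shows that almost every wide state fills a single run. The main step is to exclude states shared between distant runs.

### 4.2 Confinement to a few words

Let $Q_j(m)$ be the set of cells of $[1,N]$ that lie in $\omega_{j-m},\dots,\omega_{j+m}$. The *center* of an eigenstate is an index $j$ maximizing $\|\Phi_{x_j}\|$ subject to $1\le x_j\le N$.

**Lemma 4.** There are random integers $r_j$ with $\mathbb P(r_j>r)\le Ce^{-cr}$ such that the following holds for every $N$. If an eigenstate has energy in $J$ and center $j$, then for all $m\ge r_j$,
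$$
\sum_{n\notin Q_j(m)}(1+|n-x_j|)^2p_n\le\tfrac12e^{-cm}. \tag{8}
$$

We eliminate double resonances as in Bourgain and Goldstein [17] and in the proofs [18,19] for the Anderson model. Here distances are counted in words.

*Proof.* Consider a real solution of (1) on the whole line, normalized by $\|\Phi_{x_j}\|=1$. A small $\tau>0$ is chosen in Step 1. At scale $m$, we say that the solution

- is *flat on the right* if $\|\Phi_{x_i}\|\le e^{\tau m}$ for $j\le i\le j+m$;
- *ends on the right* if $\Phi_n\parallel e_2$ for some $n$ with $x_j\le n\le x_{j+m}$.

Define the same notions on the left, with $e_1$ in place of $e_2$. Call $E$ *$(j,m)$-resonant* if some solution is flat on one side and is flat or ends on the other. This property depends only on the window $\omega_{j-m},\dots,\omega_{j+m-1}$.

We use two consequences of Lemma 1. For every $\theta>0$, the window has length at most $e^{\theta m}$ outside an event of exponentially small probability. With the same kind of exception, $n$ consecutive words contain at most $Cn$ runs.

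*Step 1: one window.* We claim that there are $K_0,c_1>0$ such that, for each $E\in J$,
$$
\mathbb P\big(\text{some }E'\in J\text{ with }|E'-E|\le e^{-K_0m}\text{ is }(j,m)\text{-resonant}\big)\le Ce^{-c_1m}. \tag{9}
$$

We may assume that the window has length at most $e^{c_0m/2}$ and contains at most $Cm$ runs. All transfer matrices within it, and their energy derivatives, then have norm at most $e^{Cm}$ on $J$.

For large $K_0$, resonance of $E'$ therefore implies resonance of $E$ with the threshold $2e^{\tau m}$. To see this, keep the vector $\Phi_{x_j}$ if the solution is flat on both sides, and keep the end cell otherwise. It remains to bound the probability at the fixed energy $E$.

Suppose the solution ends on one side. The words on that side determine at most $e^{c_0m/2}+1$ possible directions of $\Phi_{x_j}$. By independence and (7), each is flat on the other side with probability at most $Ce^{-c_0m}$, provided $\tau\le c_0/2$.

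Suppose next that it is flat on both sides. Let $M_-$ be the transfer matrix from $x_j$ back to $x_{j-m}$. By (7) we may assume $\|M_-\|\ge e^{c_0m}$. Then $\Phi_{x_j}$ is within $Ce^{-c_0m/2}$ of $\pm z_*$, where $z_*$ is the unit vector most contracted by $M_-$.

Let $M_+$ be the forward product over $\lfloor\delta_0m\rfloor$ words. Fix $\delta_0\in(0,1)$ so small that $\|M_+\|\le e^{c_0m/2}$ outside an event of exponentially small probability. Flatness on the right then gives
$$
\|M_+z_*\|\le2e^{\tau m}+C.
$$
The vector $z_*$ is independent of $M_+$. With $\tau=c_0\delta_0/2$, this event has exponentially small probability by (7). This proves (9).

*Step 2: two windows.* Let $|i-j|=d$, $m=\lfloor d/2\rfloor$ and $m'=\lfloor\delta_1d\rfloor$. Choose $\delta_1\le1/4$ so that $K_0m'\le c_1m/2$ for large $d$. The windows $(j,m)$ and $(i,m')$ are disjoint, hence independent.

Let $\Sigma\subset J$ be the set of $(j,m)$-resonant energies. By (9), Fubini's theorem and Markov's inequality, $|\Sigma|\le e^{-c_1m/2}$ outside an event of probability $Ce^{-c_1m/2}$.

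Let $l$ be the length of the window $(j,m)$. The set $\Sigma$ is the projection of a set of points $(E,\Phi_{x_j})\in\mathbb R^3$ described by $O(l)$ polynomial conditions of degree $O(l)$. A subset of $\mathbb R^3$ described by the signs of $\nu$ polynomials of degree at most $\nu'$ has $O((\nu\nu')^3)$ connected components [20, Ch. 7]. Thus $\Sigma$ consists of at most $Cl^6$ intervals.

Outside an event of exponentially small probability, $l^6\le e^{c_1m'/2}$. Each of the intervals has length at most $e^{-K_0m'}$. Applying (9) to the window $(i,m')$ at one point of each gives
$$
\mathbb P\big(\text{some }E\in J\text{ is both }(j,m)\text{- and }(i,m')\text{-resonant}\big)\le Ce^{-cd}. \tag{10}
$$

*Step 3: decay.* Fix a small $\theta>0$. Let $r_j$ be the least positive integer such that, for all $d\ge r_j$:

- the event in (10) does not occur for $i=j\pm d$;
- the words $\omega_{j-d},\dots,\omega_{j+d}$ have total length at most $e^{\theta d}$;
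- each of $\omega_{j\pm d}$ contains at most $\theta d$ runs.

Summing the exceptional probabilities over $d$ gives the exponential tail of $r_j$.

Take an eigenstate with center $j$, and an index $i$ with $1\le x_i\le N$ and $d=|i-j|\ge r_j$. At $(j,m)$ the state is flat on the side facing $i$. On the other side it is flat, or else it meets the boundary and ends. So its energy is $(j,m)$-resonant, and hence not $(i,m')$-resonant.

The side of the window $(i,m')$ facing $j$ lies inside the ladder. If the other side leaves the ladder, the state ends there, so it is not flat on the inner side. Otherwise it fails to be flat on at least one of the two sides. In both cases there is $i'$ with $1\le x_{i'}\le N$ and
$$
\|\Phi_{x_i}\|<e^{-\tau m'}\|\Phi_{x_{i'}}\|\le e^{-\tau m'}.
$$
By (2), the word $\omega_i$ contributes at most $Ce^{C\theta d-2\tau m'}$ to the sum in (8). For small $\theta$ this is at most $Ce^{-cd}$. Summing over $d$, decreasing $c$ and increasing $r_j$ by a constant gives (8). ∎

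Since $\sum_\psi p^\psi_n=2$, inequality (8) implies, for $m\ge r_j$ and states with energy in $J$ and center $j$,
$$
\ell(\psi)\le5|Q_j(m)|,\qquad \#\{\text{such states}\}\le4|Q_j(m)|. \tag{11}
$$

### 4.3 Counting the wide states

For a run $R\subset\omega_j$ with $1\le x_j\le N$, put $l(R)=\min(|R|,N+1-x_j)$. Summing over these runs, define
$$
Z(x)=\sum_Rn_{s(R)}\,l(R)\,\mathbf 1\{l(R)>x\}.
$$
Let $\beta'=\max(\beta-1,0)$.

**Lemma 5.** There is $\delta>0$ with the following property. Fix $0<\eta<1/2$ and let $x$ be large. If $B\ge2$, assume also that $x\ge N^t$ for a fixed $t>0$. Then
$$
(1-\eta)Z((1+\eta)x)-\mathcal E(x)\le\mathcal N(x)\le(1+\eta)Z((1-\eta)x)+\mathcal E(x),
$$
where $\mathcal E(x)\ge0$ and $\mathbb E\,\mathcal E(x)\le CNx^{-\beta'-\delta}$.

*Proof.* Put $m=\lceil\log^2x\rceil$, $\Delta=x^{3/4}$ and $\delta=\min(1/4,\beta/2)$. Call a quantity *negligible* if its expectation is $O(Nx^{-\beta'-\delta})$. Let
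$$
U(N)=\frac2\varepsilon\sum_{j\ge1}\mathbb P(x_j\le N).
$$
The words starting in $[1,N]$, each truncated to length at most $N$, have total length at most $2N$. Since $x_j$ is independent of $\omega_j$, Lemma 1(b,c) gives
$$
U(N)\,\mathbb E\min(L,N)\le CN,\qquad \mathbb EZ(x)\le CNx^{-\beta'}. \tag{12}
$$

*Exceptional states.* Call a state *exceptional* if its center $j$ has $r_j>m$. For $\beta>1$, word lengths have a finite moment of order greater than one. By (11) and Hölder's inequality, the expected number of exceptional states is at most
$$
4\sum_{j=1}^N\sum_{i\in\mathbb Z}\mathbb E\big[\,|\omega_i|\,;\ r_j\ge\max(m,|i-j|)\big]\le CNe^{-cm}.
$$
For $\beta\le1$ it is at most $2N\sum_{j=1}^N\mathbb P(r_j>m)\le CN^2e^{-cm}$. Both bounds are negligible.

For any other state, call $Q_j(m)$ its *box*. By (8), the total weight that these states place outside their boxes is negligible.

*Crowded words.* Let $K_j$ be the number of runs in $\omega_{j-2m},\dots,\omega_{j+2m}$. Call an index $j$ with $1\le x_j\le N$ *crowded* if two conditions hold: $|Q_j(2m)|>x/5$, and these runs, with a longest one removed, have total length greater than $\Delta$. For such $j$,
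$$
K_j|Q_j(2m)|\le K_j^2\sum_{R\ne R'}\min(|R|,N)\,\mathbf 1\Big\{|R|>\frac{x}{5K_j}\Big\}\,\mathbf 1\Big\{|R'|>\frac{\Delta}{K_j}\Big\}.
$$
By (4), the right side has expectation at most $Cm^Cx^{-\beta'}\Delta^{-\beta}\,\mathbb E\min(L,N)$.

The event $x_j\le N$ implies $x_{j-2m}\le N$, which is independent of these words. Summing over $j$ and using (12), we find that
$$
\sum_{j\ \text{crowded}}K_j|Q_j(2m)|\quad\text{is negligible}. \tag{13}
$$

*Isolated runs.* Suppose that $|Q_j(2m)|>x/5$ and $j$ is not crowded. Let $R$ be the longest run in the block, and put $\hat R=R\cap[1,N]$. Then
$$
|\hat R|>x/6,\qquad l(R)-\Delta\le|\hat R|\le l(R),
$$
and $Q_j(2m)$ lies within distance $\Delta$ of $\hat R$.

Say that a nonexceptional state is *attached* to $R$ if its box lies within distance $\Delta$ of $\hat R$. Fix $\eta_1>0$ small compared with $\eta$. At most $4\Delta/\eta_1$ states have weight greater than $\eta_1$ on the cells outside $\hat R$ within that distance. The number of runs concerned is at most $CZ(x/6)/x$. By (12), the total number of such states is negligible.

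We say that the other attached states *fill* $R$. By (6) and (8), each of them satisfies, for large $x$,
$$
p^\psi(\hat R)\ge1-2\eta_1,\qquad \ell(\psi)=(1+O(\eta_1))\,|\hat R|. \tag{14}
$$

*Upper bound.* By (11), a nonexceptional state of width greater than $x$ has $|Q_j(m)|>x/5$. Those with a crowded center are negligible in number, by (11) and (13). Up to a negligible number, each of the rest fills a run, and (14) forces $l(R)>(1-\eta)x$. By (5) and (14), at most $(1+\eta)n_{s(R)}l(R)$ states fill $R$.

*Lower bound.* Let $R\subset\omega_j$ have $l(R)>(1+\eta)x$. Then $|Q_j(2m)|\ge l(R)$, so by (13) we may assume that $j$ is not crowded. In that case $R$ is the longest run of its block.

By (5), the total weight on $\hat R$ is $(n_{s(R)}+o(1))l(R)$. Discard the weight of exceptional states and the weight lying outside boxes. Summed over all $R$, this loss is negligible.

The remaining weight comes from states whose box meets $\omega_j$. Such a box is contained in $Q_j(2m)$, so these states are attached to $R$. Each has total weight one. Hence at least $(1-\eta)n_{s(R)}l(R)$ states fill $R$, up to losses whose sum over $R$ is negligible. By (14), their widths exceed $x$, and no state fills two runs. ∎

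### 4.4 Proof of Theorem 2

What remains is renewal theory. The laws that appear are the classical ones for the interval containing a given point, including the Dynkin–Lamperti arcsine law [21].

For functions $\varphi_s\ge0$ put $\zeta=\sum_s\mathbb E(1-e^{-\varphi_s(L)})$. Bonferroni's inequalities, Lemma 1(b) and (4) give
$$
1-\mathbb E\exp\Big[-\sum_{R\subset\omega_1}\varphi_{s(R)}(|R|)\Big]=\frac{\zeta}{\varepsilon}+O(\zeta^2). \tag{15}
$$
With $\varphi_s(l)=\sigma l$, this determines the Laplace transform of the word length as $\sigma\to0$. Karamata's Tauberian theorem [21, XIII.5] then gives
$$
U(N)\sim\frac N{\mu_B}\ \ (\beta>1),\qquad U(N)\sim\frac N{c_B\log N}\ \ (\beta=1),\qquad U(N)\sim\frac{\sin\pi\beta}{\pi\beta c_B}N^\beta\ \ (\beta<1). \tag{16}
$$
By Lemma 1(b),
$$
\begin{aligned}
\mathbb EZ(x)&=\bar n\int_{[1,N]}G_x(N+1-y)\,dU(y),\\
G_x(z)&=\mathbf 1\{z>x\}\Big(x\,\mathbb P(L>x)+\int_x^z\mathbb P(L>l)\,dl\Big).
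\end{aligned} \tag{17}
$$

*Part (i).* For $\beta>1$ and $1\ll x\ll z$, we have $G_x(z)\sim c_B\beta x^{1-\beta}/(\beta-1)$, and $\beta/(\beta-1)=1/(2-B)$. For $\beta=1$, $x=N^t$ and $z$ of order $N$, we have $G_x(z)\sim c_B(1-t)\log N$. Since $G_x$ is increasing, the range $z=o(N)$ does not contribute in either case. Thus (16) and (17) give the first two formulas for $\mathbb EZ(x)/(\bar nN)$.

For $\beta<1$ they give
$$
\frac{\mathbb EZ(tN)}{\bar nN}\to\frac{\sin\pi\beta}{\pi}\int_0^{1-t}y^{\beta-1}\,\frac{(1-y)^{1-\beta}-\beta t^{1-\beta}}{1-\beta}\,dy.
$$
The integral vanishes at $t=1$, and its derivative in $t$ is $-t^{-\beta}(1-t)^{\beta-1}$. This is the third formula. Lemma 5, followed by $\eta\to0$, transfers all three to $F_N$.

*Part (ii).* We have $\mathbb E\bar\ell_N=\int_0^{2N}F_N(x)\,dx$. For $\beta>2$, Lemma 5 and (12) give $F_N(x)\le C(1+x)^{1-\beta}$, so the integral is bounded.

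For $\beta\le2$, use
$$
\int_0^\infty G_x(z)\,dx=\mathbb E\min(L,z)^2\sim\begin{cases}2c_B\log z,&\beta=2,\\ 2c_Bz^{2-\beta}/(2-\beta),&\beta<2.\end{cases}
$$
Integrating against $dU$ and dividing by $N$ gives, in the four cases,
$$
2A\log N,\qquad \frac{2AN^{2-\beta}}{(2-\beta)(3-\beta)},\qquad \frac N{\log N},\qquad (1-\beta)N.
$$
These are the stated expressions.

The error $\int_1^{2N}x^{-\beta'-\delta}dx$ is of smaller order in each case. So is the contribution of the small $x$ not covered by Lemma 5. It is $O(1)$ for $B<2$, and $O(\sqrt N)$ for $B\ge2$ if we take $t=1/2$. Letting $\eta\to0$ finishes this part.

*Part (iii).* Let $x_*=N^{1/\beta+\theta}$ with $\theta>0$ small. With probability tending to one, $r_j\le\log^2N$ and $|\omega_j|\le N^{1/\beta+\theta/2}$ for all $|j|\le2N$. By (11), all widths and all $l(R)$ are then below $x_*/2$.

Integrate Lemma 5 up to $x_*$. The expected error is $O(N\int_1^{x_*}x^{1-\beta-\delta}dx)$, which is $o(N^{2/\beta})$ for small $\theta$. Hence $N^{-2/\beta}\sum_{E_\psi\in J}\ell(\psi)$ has the same limit law as $N^{-2/\beta}\sum_Rn_{s(R)}l(R)^2$.

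With probability tending to one, the last sum lies between the sums of $n_{s(R)}|R|^2$ over the first $\lfloor(1\pm\eta)\varepsilon N/(2\mu_B)\rfloor$ words. Apply (15) with $\varphi_s(l)=\sigma n_sl^2/(\bar nN^{2/\beta})$. By Lemma 1(d),
$$
\zeta\sim\frac{c_B\,\Gamma(1-\beta/2)}{N}\sum_s(n_s\sigma/\bar n)^{\beta/2}.
$$
Independence of the words, followed by $\eta\to0$, gives the stated Laplace transform. Finally, $2/\beta-1=2B-3$. ∎

## 5. Summary and Discussion

For energies in the common band of the two base pairs, we have proved the following.

(1) The inverse Lyapunov exponent is finite for $B<2$, diverges with critical exponent one at $B=2$, and is infinite beyond it.

(2) For $1<B<2$ the widths of the eigenstates have a power-law tail with exponent $(2-B)/(B-1)$. This is also the decay exponent of the correlation function of the sequence.

(3) The mean width is unbounded exactly when $B\ge3/2$. At the value $B=1.8$ used in [5], it grows as $N^{3/4}$ on average and as $N^{3/5}$ in a typical sample.

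(4) For $B>2$ a typical eigenstate covers a finite fraction of the ladder. The law of this fraction is independent of the energy window and of the hopping integrals.

The proofs also apply to the single chain with on-site energies $\pm W$ of [9], for $|E|<2-W$. Its two transfer matrices are again elliptic and polynomial in $E$, and their quotient is a nontrivial unipotent matrix. Theorem 1 thus accounts for the linear decrease observed there near $B=2$. It also shows that the exponent vanishes for $B\ge2$ in the infinite system, when the small regularizing term used in [9] is omitted from the map.

We do not claim that $\xi_B(E)$ is monotone in $B$. Our estimates are not uniform up to the edges of $\mathcal W$, which include $E=0$ when $a=b$. Energies at which one base pair acts as a barrier are not covered, because (2) fails there. The same difficulty arises in the symmetric sector of the three-chain model.
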